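\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcounter{cclaim}[section]
\newenvironment{cclaim}{\refstepcounter{cclaim}\par\medskip\noindent{\it Claim~\arabic{cclaim}.}\ }{\par\medskip}
\newenvironment{subproof}{\par\noindent{\it Proof of Claim.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\XX}{{\cal X}}
\newcommand{\YY}{{\cal Y}}
\renewcommand{\d}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Lb}{\underline{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\oh}{\hat\omega}
\newcommand{\nt}{\nabla^{\rm tan}}

\title{Bounded and Almost Periodic Solutions to Quasilinear Hyperbolic Systems without Dissipation\\ in Three Space Dimensions}
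\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study undamped symmetric systems of quasilinear wave equations in three space dimensions, driven by a small force that decays in space but is merely bounded in time. Under the null condition we construct a unique small outgoing classical solution on the whole time axis. It is periodic or almost periodic whenever the force is, with no restriction on the frequencies. It also attracts the solution that starts from rest, which is a limiting amplitude principle for quasilinear equations. Conversely, if the null condition fails, then there is a time-harmonic force whose small multiples have no outgoing response of comparable size. The null condition is therefore necessary and sufficient for this kind of solvability. In general the solutions have infinite energy and do not decay in time. The main tool is a time-translation invariant estimate for long-range, time-dependent perturbations of the wave operator, which loses neither derivatives nor decay.
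\end{abstract}

{\bf Key words:} quasilinear hyperbolic systems, bounded classical solutions, almost periodic solutions, null condition, radiation condition, limiting amplitude principle

\section{Introduction}

\subsection{Problem setting}

Our object is the forced quasilinear hyperbolic system
\begin{equation}\label{eq}
\Box u=A^{\al\be}(u,\d u)\,\d_\al\d_\be u+B(u,\d u)+f(t,x),\qquad t\in\R,\ x\in\R^3 .
\end{equation}
Here $u$, $B$, $f$ take values in $\R^n$, the $A^{\al\be}$ are real $n\times n$-matrices, $\Box=\d_t^2-\Delta$, and $\d=(\d_0,\dots,\d_3)$ with $\d_0=\d_t$. Repeated Greek indices are summed from $0$ to $3$.

The force $f$ is small and decays in $x$, but it acts for all time. We ask whether \eqref{eq} has a bounded classical solution, and whether this solution inherits the periodicity or almost periodicity of $f$. For first order systems on an interval, Kmit, Recke and Tkachenko \cite{KRT1} gave a positive answer under dissipativity conditions. The system \eqref{eq} has no damping and no absorbing boundary, and its linearization conserves energy. The energy supplied by $f$ can only escape to infinity, and on their way the waves have unlimited time to break. We show that the answer is decided by one algebraic condition on the quadratic terms.

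Write $r=|x|$, $\om=x/r$, $\rho=1+r$, $\oh=(1,-\om)\in\R^4$, and
$$
L=\d_t+\d_r,\qquad \Lb=\d_t-\d_r,\qquad \nt=\nabla-\om\d_r,\qquad \db_\al=\d_\al-\oh_\al\d_t .
$$
Then $\db_0=0$ and $\db_i=\om_iL+\nt_i$, so $\db$ collects the derivatives tangent to the outgoing light cones. A number $\ga\in(1/2,1)$ is fixed throughout. For $x\ne0$ put
\begin{equation}\label{e}
|v|_*=|\db v|+\rho^{-1}|v|,\qquad e(v)=\rho\,|\d v|+\rho^{1+\ga}|v|_* .
\end{equation}
We call $v$ {\it outgoing} if $e(v)$ is bounded. This is a radiation condition of Sommerfeld type, uniform in $t$, and it takes the place of a boundary condition.

Let $Z$ be the family of the vector fields $\d_\al$ and $\Omega_{ij}=x_i\d_j-x_j\d_i$. By $Z^I$ we denote a product of $|I|$ of them, taken in any order. Set
$$
e_k(v)=\sum_{|I|\le k}e(Z^Iv),\qquad
\|v\|_{\XX^k}=\sup_{t,x}e_k(v),\qquad
\|f\|_{\YY^N}=\sup_{t,x}\rho^{2+2\ga}\sum_{|I|\le N}|Z^If| .
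$$
The space $\XX^k$ consists of all $v\in C^{k+1}(\R^4;\R^n)$ with $\|v\|_{\XX^k}<\infty$. These norms are invariant under time shifts. Our standing assumptions are the following.

\begin{itemize}
\item[\bf(A1)] $A^{\al\be}(u,\xi)$ and $B(u,\xi)$ are $C^\infty$-smooth near $(0,0)$. Moreover, $A^{\al\be}(u,0)=0$ and $B(u,\xi)=O(|\xi|^2)$.
\item[\bf(A2)] The matrices $A^{\al\be}$ are symmetric, and $A^{\al\be}=A^{\be\al}$.
\end{itemize}

\paragraph{Notation and further assumptions}
Let $A_1^{\al\be}(\xi)$ be the linear part of $A^{\al\be}(0,\xi)$ and $B_2(\xi)$ the quadratic part of $B(0,\xi)$. For $\om\in\Sp$ and $y\in\R^n$ define a matrix and a vector by
$$
G_\om(y)=\oh_\al\oh_\be\,A_1^{\al\be}(\oh\otimes y),\qquad F_\om(y)=B_2(\oh\otimes y).
$$
The {\it null condition} of Christodoulou \cite{Ch} and Klainerman \cite{Kl} reads:
\begin{itemize}
\item[\bf(N)] $G_\om(y)=0$ and $F_\om(y)=0$ for all $\om\in\Sp$ and $y\in\R^n$.
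\end{itemize}

\subsection{Main result}

A number $\tau$ is a {\it $\mu$-almost period} of a bounded, uniformly continuous function $v$ on $\R^4$ if $|v(t+\tau,x)-v(t,x)|\le\mu$ for all $t,x$. We call $v$ {\it almost periodic} (in the sense of Bohr, uniformly in $x$) if its $\mu$-almost periods are relatively dense in $\R$ for every $\mu>0$.

\begin{thm}\label{main}
Assume {\bf(A1)}, {\bf(A2)}, {\bf(N)}, and let $N\ge18$. There are positive constants $\eps,\de,K$ with $K\eps\le\de$ such that the following holds for every $f\in C^\infty(\R^4;\R^n)$ with $\|f\|_{\YY^N}\le\eps$.

{\bf 1.} The system \eqref{eq} has a classical solution $u^*$ on $\R^4$ with
\begin{equation}\label{apriori}
\|u^*\|_{\XX^{N-9}}\le K\|f\|_{\YY^N}.
\end{equation}
It is the only solution with $\|u\|_{\XX^1}\le\de$. If $f$ vanishes for $t\le T$, then so does $u^*$.

{\bf 2.} For every $\mu>0$ there is $\mu'>0$ such that each $\mu'$-almost period of $f$ is a $\mu$-almost period of $u^*$, $\d u^*$ and $\d^2u^*$. In particular, these functions are almost periodic if $f$ is. If $f$ is $T$-periodic in $t$, then so is $u^*$.

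{\bf 3.} Let $u$ be any $C^2$-solution to \eqref{eq} on $[0,\infty)\times\R^3$ with $\sup e_1(u)\le\de$, and let $v=u^*-u$. Then $\sup_x(|v|+|\d v|)\to0$ as $t\to\infty$, and for every $r_0>0$
\begin{equation}\label{rate}
\int_{T-1}^T\int_{r\le r_0}\left(|v|^2+|\d v|^2\right)dx\,dt\le C(r_0)\,T^{1/2-\ga},\qquad T\ge1 .
\end{equation}
\end{thm}

To obtain the limiting amplitude principle, take a smooth $\chi(t)$ that equals $0$ for $t\le-1$ and $1$ for $t\ge0$, and let $f$ be so small that $\chi f$ is admissible too. By Part~1, the solution that starts from rest under the force $\chi f$ exists for all time. By Part~3 it converges to $u^*$. For the linear principle see \cite{Mo}.

\begin{thm}\label{nec}
Assume {\bf(A1)} and {\bf(A2)}, and suppose that {\bf(N)} fails. Then there is a smooth function $f_0$, $2\pi$-periodic in $t$ and supported in $1\le r\le2$, with the following property. For every $K>0$ and all sufficiently small $\eps>0$, the system \eqref{eq} with $f=\eps f_0$ has no solution on $\R^4$, periodic or not, with $\|u\|_{\XX^2}\le K\eps$.
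\end{thm}

Thus Part 1 of Theorem~\ref{main} holds for a system satisfying {\bf(A1)} and {\bf(A2)} if and only if the system satisfies the null condition.

Section~\ref{sec:lin} states the linear estimates on which the proofs rest. Section~\ref{sec:comments} discusses earlier work, the assumptions, and examples. The linear estimates are proved in Section~\ref{sec:linproof}, and Theorems~\ref{main} and~\ref{nec} in Section~\ref{sec:proof}.

\section{Relevant linear problems}\label{sec:lin}

\paragraph{Setting}
Freezing the coefficients in \eqref{eq} leads to the operator
\begin{equation}\label{P}
Pv=\Box v-h^{\al\be}(t,x)\,\d_\al\d_\be v ,
\end{equation}
where $h^{\al\be}=h^{\be\al}$ are symmetric $n\times n$-matrices of class $C^1$. Put $h_\om=\oh_\al\oh_\be h^{\al\be}$. We assume that, with a small $\eta$,
\begin{equation}\label{H}
\begin{gathered}
|h|+|\d h|\le\eta\rho^{-1},\qquad |\db h|+|h_\om|+|\d_th_\om|\le\eta\rho^{-1-\ga},\\
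|Lh_\om|\le\eta\rho^{-1-2\ga}.
\end{gathered}
\end{equation}
No decay in $t$ or in $t-r$ is required. The bound for $h$ and $\d h$ is not integrable along rays.

\paragraph{Bounded solutions}
For $R\ge1$ and $s\in\R$ let $Q_R(s)=[s-R,s]\times\{R\le\rho\le2R\}$. For a function $g$ on $(-\infty,T]\times\R^3$ define the Morrey-type norm
$$
[g]_T=\sup_{R\ge1,\ s\le T}\Bigl(R^{-4}\int_{Q_R(s)}|g|^2\,dx\,dt\Bigr)^{1/2}.
$$
Clearly $[g]_T\le C\sup|g|$.

\begin{thm}\label{lin1}
There are $\eta,C>0$, depending only on $\ga$ and $n$, with the following property. If \eqref{H} holds for $t\le T$, then every outgoing $v\in C^2((-\infty,T]\times\R^3;\R^n)$ satisfies
\begin{equation}\label{morrey}
[e(v)]_T\le C\,[\rho^{2+\ga}Pv]_T .
\end{equation}
\end{thm}

A null form of $v$ and $v'$ is bounded by $C\rho^{-2-\ga}e(v)e(v')$, and this leaves no decay to spare. It is therefore essential that \eqref{morrey} holds with exactly these weights, without even a logarithmic loss.

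\paragraph{Loss of memory}
The second estimate says that outgoing solutions forget their initial values.

\begin{thm}\label{lin2}
Let $\eta$ be sufficiently small and let \eqref{H} hold for $t\ge0$. Suppose that $v\in C^2([0,\infty)\times\R^3;\R^n)$ satisfies $e(v)\le1$ and $|Pv|\le\eta\rho^{-2-\ga}e(v)$. Then \eqref{rate} holds.
\end{thm}

\section{Comments on the problem and the assumptions}\label{sec:comments}

\subsection{About the quasilinear system \eqref{eq}}

Bounded and periodic classical solutions to forced quasilinear hyperbolic problems are usually obtained from dissipation. On an interval one uses dissipativity conditions \cite{KRT1,Qu} or an exponential dichotomy of the linearization \cite{KRT2}. In $\R^3$, Kagei and Takeda \cite{KT} construct periodic elastic waves in the presence of viscosity. Without dissipation, outgoing periodic solutions are known for semilinear equations that reduce to a nonlinear Helmholtz equation, see e.g.\ \cite{Gu}. That reduction needs a nonlinearity which creates no higher harmonics.

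For the Cauchy problem with small localized data, {\bf(N)} gives global existence \cite{Ch,Kl}, while otherwise blow-up can occur \cite{Jo}. There are several proofs that avoid time-dependent vector fields \cite{KK,Ya,Ke,FM,ZZ}. Closest to us are Facci and Metcalfe \cite{FM} and Zhang and Zhou \cite{ZZ}, who use decay in space only. In these works the solutions have finite energy. Likewise, the forces in Hintz's recent global existence theorems \cite{Hi} are square integrable in time on compact sets. A nonzero almost periodic force lies outside all these settings, since in general it supplies an infinite amount of energy. To our knowledge, even global existence under such a force had not been proved for \eqref{eq}. The {\it weak} null condition of \cite{LR} suffices for many Cauchy problems, but by Theorem~\ref{nec} it cannot replace {\bf(N)} in Theorem~\ref{main}.

\subsection{About the method}

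Our multiplier combines a multiplier of Morawetz type with the $r^p$-multiplier of Dafermos and Rodnianski \cite{DR}. The use of translations, rotations and spatial decay alone goes back to \cite{KSS}. It was combined with the $r^p$-method in \cite{FM}, where two values of $p$ also appear, for a different purpose. The difficulty caused by the term $Lh_\om$ is discussed in \cite{Ke,FM}. The integration by parts in $\Lb$ in Section~\ref{sec:bounded} is a normal form transformation, cf.\ \cite{MR}. The limit equation in Section~\ref{sec:nec} is H\"ormander's asymptotic system \cite{Ho}.

The new ingredient is a family of weights that are integrable in time, one for each time and each spatial scale, and that keep the multiplier identity positive. They lead to the estimate \eqref{morrey}, in which a source that never stops has finite norm. Sobolev inequalities lose powers of $r$ in this norm, and we recover the pointwise bounds from the equation instead.

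\subsection{About the radiation condition}

Some radiation condition is needed for uniqueness. Indeed, $v=r^{-1}\sin r\,\sin t$ solves $\Box v=0$, and $|v|+|\d v|\le C\rho^{-1}$.

The restriction $\ga<1$ is essential. Consider the system $\Box u_1=f_1$, $\Box u_2=(\d_tu_1)^3$. Choose $f_1$ so that $u_1=\eps\chi(r)r^{-1}g(t-r)$, where $\chi=0$ for $r\le1$, $\chi=1$ for $r\ge2$, and $g$ is periodic with $(g')^3$ of nonzero mean. The time average $\bar u_2$ of the periodic solution tends to zero at infinity and solves $-\Delta\bar u_2=c\chi^3r^{-3}$ with $c\ne0$. Hence $\bar u_2\sim c\,r^{-1}\log r$. In this example the energy is infinite at every time.

\subsection{Nonautonomous coefficients}

Theorem~\ref{main} also yields bounded and almost periodic solutions when terms
$$
a^{\al\be}(t,x)\d_\al\d_\be u+b^\al(t,x)\d_\al u
$$
are added to \eqref{eq}. Here $a$ has the symmetries {\bf(A2)}, and $a,b$ are smooth, supported in a fixed cylinder $r\le r_0$, and of size $\eps^2$ in $C^{N+2}(\R^4)$. To see this, let $\zeta=\eps x_1\chi(x)$, where $\chi\in C_0^\infty$ equals $1$ for $r\le r_0$. Write $a=(a/\eps)\d_1\zeta$ and $b=(b/\eps)\d_1\zeta$. Regard $\zeta$ and the entries of $a/\eps$, $b/\eps$ as additional unknowns, each solving a linear wave equation with a known small force. The added terms are then cubic, and the enlarged system satisfies {\bf(A1)}, {\bf(A2)}, {\bf(N)}. By Theorem~\ref{lin1} with $h=0$, the additional components of its solution are the prescribed ones.

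\subsection{Small divisors and higher regularity}

Part 2 of Theorem~\ref{main} involves no non-resonance condition. The frequencies of $f$ may be rationally independent or accumulate at zero. Moreover, the single condition {\bf(N)} gives any finite order of smoothness, with $\eps$ depending on the order. On an interval, by contrast, each further derivative requires a further dissipativity condition in the nonautonomous case \cite{KRT1}.

\subsection{Systems in applications}

The conditions {\bf(A1)}, {\bf(A2)}, {\bf(N)} hold for wave maps in local coordinates and for timelike minimal graphs of any codimension. The potential flow of a gas with adiabatic exponent $\Gamma$ and unit sound speed at rest obeys
$$
\Box u=-2\nabla u\cdot\nabla\d_tu-(\Gamma-1)\,\d_tu\,\Delta u+\mbox{cubic terms}+f .
$$
Here $G_\om(y)=-(\Gamma+1)y$. So Theorem~\ref{main} applies to the Chaplygin gas, $\Gamma=-1$, and Theorem~\ref{nec} to every other $\Gamma$. This agrees with Landau's prediction \cite{La} that spherical sound waves in an ordinary gas break at large distances.

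\section{Linear system}\label{sec:linproof}

\subsection{A weighted energy inequality}

Put $q=\ga+1/2$ and fix $p_1,p_2$ with
$$
1<q<p_1<2\ga<p_2<\min\{1+\ga,\ 2\ga+q-1\}.
$$
Put $d=2\ga-p_1$, and fix $\kappa\in(0,1)$ with $q(1+\kappa)<p_1$ and $p_2+2q\kappa<2$. Below, $p$ is either $p_1$ or $p_2$, and $p_+=\max\{0,p-2\ga\}$. Thus $q>1+p_+$. Given $R\ge1$ and $T_0<T$, define on $[T_0,T]\times\R^3$
$$
\sigma=R+r+\kappa(T-t)\ge\rho,\qquad w=\sigma^{-q}.
$$
For an outgoing $C^2$-function $v$ on this slab write $e=e(v)$, $g=\rho^{2+\ga}|Pv|$, and
\begin{align*}
E(t)&=\int_{\R^3}w\left(\rho^p|v|_*^2+|\d v|^2\right)dx,\\
D&=\int_{T_0}^T\!\!\int_{\R^3}w\left(\rho^{p-1}|v|_*^2+(\sigma^{-1}+\rho^{-1-d})|\d v|^2\right)dx\,dt .
\end{align*}
By \eqref{e},
\begin{equation}\label{density}
r^2\left(\rho^p|v|_*^2+|\d v|^2\right)\le C\rho^{p_+}e^2 .
\end{equation}
Hence $E$ and $D$ are finite, and
\begin{equation}\label{E0}
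E(T_0)\le C(1+T-T_0)^{1-q+p_+}\sup e^2 .
\end{equation}
In this section the constants $c,C>0$ depend only on $\ga$ and $n$. In particular, they do not depend on $R$, $T_0$, $T$.

\begin{lem}\label{weighted}
If \eqref{H} holds on the slab with a sufficiently small $\eta$, then
\begin{equation}\label{W}
D\le CE(T_0)+C\int_{T_0}^T\!\!\int_{\R^3}w\rho^{p-3-2\ga}\,e\,(g+\eta e)\,dx\,dt .
\end{equation}
\end{lem}

\noindent{\it Proof.} Let $b_0=(1+\rho^{-d})/2$ and
$$
a=w\rho^p,\qquad b=wb_0,\qquad m=\frac{a-b}{r},\qquad X=aL+b\Lb=(a+b)\d_t+m\,x\cdot\nabla .
$$
Since $a=b$ at $r=0$, both $m$ and the coefficients of $X$ are locally Lipschitz in $(t,x)$. With $\psi=rv$, our multiplier is
$$
Mv=Xv+mv=r^{-1}\left(aL\psi+b\Lb\psi\right).
$$
As $|m|\le Cw\rho^{p-1}$ and $p>\ga$, it satisfies
\begin{equation}\label{Mv}
|Mv|\le Cw\left(\rho^p|v|_*+|\d v|\right)\le Cw\rho^{p-1-\ga}e .
\end{equation}

\begin{cclaim}\label{cl:weights}
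We have
$$
-\Lb a\ge cw\rho^{p-1},\qquad -Lb\ge cw(\sigma^{-1}+\rho^{-1-d}),\qquad 2m-La-\Lb b\ge cw\rho^{p-1}.
$$
\end{cclaim}

\begin{subproof}
From $\d_tw=q\kappa w/\sigma$ and $\d_rw=-qw/\sigma$ we get
$$
-\Lb a=w\rho^p\Bigl(\frac p\rho-\frac{q(1+\kappa)}\sigma\Bigr),\qquad
-Lb=w\Bigl(\frac{q(1-\kappa)b_0}\sigma-b_0'\Bigr).
$$
The first two bounds follow because $\sigma\ge\rho$. Next,
$$
\frac{2m-La-\Lb b}{w}=\frac{2(\rho^p-b_0)}r-p\rho^{p-1}+b_0'+\frac q\sigma(\rho^p-b_0)-\frac{q\kappa}\sigma(\rho^p+b_0).
$$
Here $\rho^p-1\ge r\rho^{p-1}$ since $p>1$, and $1-b_0\ge-rb_0'\ge0$ since $b_0$ is convex and decreasing. The right hand side is therefore at least $(2-p-2q\kappa)\rho^{p-1}$.
\end{subproof}

In the next two claims $\iint_\Lambda$ denotes the integral over $[T_0,T]\times\{r\le\Lambda\}$ with respect to $dx\,dt$.

\begin{cclaim}\label{cl:flat}
$\displaystyle c\,(E(T)+D)\le CE(T_0)+\liminf_{\Lambda\to\infty}\iint_\Lambda2\langle\Box v,Mv\rangle .$
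\end{cclaim}

\begin{subproof}
Let $\Delta_\om=\sum_{i<j}\Omega_{ij}^2$ be the Laplacian on $\Sp$. Then
\begin{equation}\label{radial}
r\Box v=L\Lb\psi-r^{-2}\Delta_\om\psi .
\end{equation}
Put $\Theta=|\nt\psi|^2=r^{-2}|\nabla_{\Sp}\psi|^2$. Up to terms with zero integral over $\Sp$,
\begin{equation}\label{ident}
\begin{split}
2r^2\langle\Box v,Mv\rangle={}&\Lb\left(a|L\psi|^2+b\Theta\right)+L\left(b|\Lb\psi|^2+a\Theta\right)\\
&-(\Lb a)|L\psi|^2-(Lb)|\Lb\psi|^2+(2m-La-\Lb b)\Theta .
\end{split}
\end{equation}
To control $v$ itself, let $\vartheta=w\rho^{p-1}/r$. Since $Lw\le0$, we have $-L\vartheta\ge(2-p)\vartheta/r$. Young's inequality then gives
\begin{equation}\label{hardy}
L\left(\vartheta|\psi|^2\right)+\tfrac{2-p}2\,w\rho^{p-1}|v|^2-Cw\rho^{p-1}|L\psi|^2\le0 .
\end{equation}
Add $c_0$ times the left hand side of \eqref{hardy} to the right hand side of \eqref{ident}, with $c_0>0$ small, and integrate with respect to $dr\,d\om\,dt$.

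The flux through $r=0$ vanishes, because there $a=b$, $L\psi=-\Lb\psi=v$, $\Theta=0$ and $\vartheta|\psi|^2=0$. The flux through $r=\Lambda$ is $O(\Lambda^{p_+-q})$ by \eqref{density}, so it tends to zero. By Claim~\ref{cl:weights}, the space-time integrand is at least
$$
cw\rho^{p-1}\left(|L\psi|^2+\Theta+|v|^2\right)+cw\left(\sigma^{-1}+\rho^{-1-d}\right)|\Lb\psi|^2 .
$$
Since $rLv=L\psi-v$ and $r\Lb v=\Lb\psi+v$, its integral is at least $cD$.

The term on a time slice is
$$
\int_0^\infty\!\!\int_{\Sp}\left(a|L\psi|^2+b|\Lb\psi|^2+(a+b)\Theta+c_0w\rho^{p-1}r|v|^2\right)d\om\,dr ,
$$
and it is comparable to $E(t)$. For $r\ge1$ the integrands are comparable pointwise. For $r\le1$ the weight $w(t,\cdot)$ varies by a bounded factor, and we use Hardy's inequalities. They bound $\int_{r\le1}r^{-2}|v|^2dx$ both by $4\int_0^1\!\int_{\Sp}|\d_r\psi|^2d\om\,dr$ and by $C\int_{r\le1}(|v|^2+|\nabla v|^2)\,dx$.
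\end{subproof}

\begin{cclaim}\label{cl:pert}
We have
$$
\limsup_{\Lambda\to\infty}\Bigl|\iint_\Lambda\langle h^{\al\be}\d_\al\d_\be v,Mv\rangle\Bigr|
\le C\eta\Bigl(E(T)+E(T_0)+\int_{T_0}^T\!\!\int_{\R^3}w\rho^{p-3-2\ga}e^2\,dx\,dt\Bigr).
$$
\end{cclaim}

\begin{subproof}
For a family $k$ of matrices $k^{\al\be}$ write $k[v]=\langle k^{\al\be}\d_\al v,\d_\be v\rangle$. The symmetries of $h$ give
$$
\langle h^{\al\be}\d_\al\d_\be v,Mv\rangle=\d_\al{\cal J}^\al+{\cal R}_1+{\cal R}_2+{\cal R}_3+{\cal R}_4,
$$
where
\begin{align*}
{\cal J}^\al&=\langle h^{\al\be}\d_\be v,Mv\rangle-\tfrac12X^\al h[v],\\
{\cal R}_1&=-\langle(\d_\al h^{\al\be})\d_\be v,Mv\rangle,\qquad
{\cal R}_2=\tfrac12\,a\,(Lh)[v]+\tfrac12\,b\,(\Lb h)[v],\\
{\cal R}_3&=\left(\tfrac12\d_\al X^\al-m\right)h[v],\qquad
{\cal R}_4=-\langle h^{\al\be}\d_\be v,\,(\d_\al X^\nu)\d_\nu v+(\d_\al m)v\rangle .
\end{align*}
Inserting $\d_\al=\oh_\al\d_t+\db_\al$, we find
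\begin{equation}\label{kv}
|k[v]|\le C\left(|k_\om||\d v|^2+|k||\db v||\d v|\right)\le C\left(|k_\om|\rho^{-2}+|k|\rho^{-2-\ga}\right)e^2
\end{equation}
and
$$
|(\d_\al h^{\al\be})\d_\be v|\le C\left((|\d_th_\om|+|\db h|)|\d v|+|\d h||\db v|\right)\le C\eta\rho^{-2-\ga}e .
$$
With \eqref{Mv}, the last bound gives $|{\cal R}_1|\le C\eta w\rho^{p-3-2\ga}e^2$.

Since $L\om=\Lb\om=0$, we have $(Lh)_\om=Lh_\om$ and $(\Lb h)_\om=2\d_th_\om-Lh_\om$. So \eqref{H} and \eqref{kv} yield
$$
|(Lh)[v]|\le C\eta\rho^{-3-2\ga}e^2,\qquad |(\Lb h)[v]|+|h[v]|\le C\eta\rho^{-3-\ga}e^2 .
$$
As $p>\ga$, the term ${\cal R}_2$ obeys the same bound as ${\cal R}_1$. From $|\d X|+|m|\le Cw\rho^{p-1}$ we get $|{\cal R}_3|\le C\eta w\rho^{p-4-\ga}e^2$. Next, with $\nt_0=0$,
$$
(\d_\al X^\nu)\d_\nu v=(\d_\al a)Lv+(\d_\al b)\Lb v+m\nt_\al v ,
$$
where $|\d a|\le Cw\rho^{p-1}$ and $|\d b|\le Cw\rho^{-1}$. Also $|\d m|\le Cw\rho^{p-2}$. The second factor in ${\cal R}_4$ is thus at most $Cw\rho^{p-2-\ga}e$, and $|{\cal R}_4|\le C\eta w\rho^{p-4-\ga}e^2$. Because $\ga<1$, all four remainders are bounded by $C\eta w\rho^{p-3-2\ga}e^2$.

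Finally, \eqref{Mv}, \eqref{kv} and $p<1+\ga<2$ give
$$
|{\cal J}|\le C\eta w\left(\rho^{p-1}|v|_*|\d v|+\rho^{p-1-\ga}|\d v|^2\right)\le C\eta w\left(\rho^p|v|_*^2+|\d v|^2\right).
$$
The terms on the two time slices are therefore at most $C\eta(E(T)+E(T_0))$. The flux through $r=\Lambda$ tends to zero by \eqref{density}.
\end{subproof}

Now insert $\Box v=Pv+h^{\al\be}\d_\al\d_\be v$ into Claim~\ref{cl:flat}. By \eqref{Mv}, $|\langle Pv,Mv\rangle|\le Cw\rho^{p-3-2\ga}eg$. Apply Claim~\ref{cl:pert} and absorb the term $C\eta E(T)$. This proves the lemma.\hfill$\Box$

\subsection{Bounded solutions: Proof of Theorem \ref{lin1}}

We may assume that $[g]_T<\infty$. Also $[e]_T<\infty$, since $v$ is outgoing. Put $\Pi=[e]_T([g]_T+\eta[e]_T)$. Fix $R\ge1$ and $s\le T$, apply Lemma~\ref{weighted} with $s$ in place of $T$, and let $T_0\to-\infty$. By \eqref{E0}, the term $E(T_0)$ disappears.

Cover $(-\infty,s]\times\R^3$ by the sets $Q_\la(s-j\la)$ with $\la=1,2,4,\dots$ and $j=0,1,2,\dots$ On such a set $\sigma\ge c(R+\la+j\la)$. By the Cauchy--Schwarz inequality,
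$$
D\le C\Pi\sum_\la\la^{p-2\ga}\sum_j\frac{\la}{(R+\la+j\la)^{q}}
\le C\Pi\sum_\la\la^{p-2\ga}(R+\la)^{1-q}\le C\Pi\,R^{1-q+p_+}.
$$
Here we used $q>1+p_+$ and $p\ne2\ga$.

On $Q_R(s)$ both $\sigma$ and $\rho$ are comparable to $R$. For $p=p_1$ we keep only the term with $\sigma^{-1}|\d v|^2$ in $D$, and for $p=p_2$ only the term with $|v|_*^2$. This gives
$$
R^{-q-1}\int_{Q_R(s)}|\d v|^2\le C\Pi R^{1-q},\qquad
R^{p_2-q-1}\int_{Q_R(s)}|v|_*^2\le C\Pi R^{1-q+p_2-2\ga}.
$$
Together these say that $R^{-4}\int_{Q_R(s)}e^2\le C\Pi$. Taking the supremum over $R$ and $s$, we obtain $[e]_T^2\le C[e]_T([g]_T+\eta[e]_T)$. For small $\eta$ this is \eqref{morrey}.

\subsection{Loss of memory: Proof of Theorem \ref{lin2}}

Apply Lemma~\ref{weighted} with $p=p_1$, $R=1$ and $T_0=0$. Since $d=2\ga-p_1$, the quantity $D$ dominates the integral of $cw\rho^{p_1-3-2\ga}e^2$. As $g\le\eta e$, the last term in \eqref{W} can be absorbed. By \eqref{E0} we get $D\le CT^{1-q}=CT^{1/2-\ga}$. On $[T-1,T]\times\{r\le r_0\}$ all weights in $D$ are bounded below by a positive constant depending only on $r_0$, and \eqref{rate} follows.

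\section{Quasilinear system: Proof of main result}\label{sec:proof}

\subsection{Proof of Part 1 of Theorem \ref{main}: Bounded solutions}\label{sec:bounded}

Put $\phi=\|f\|_{\YY^N}\le1$. Suppose first that $f$ has compact support in $x$ and vanishes for $t\le T_0$. By {\bf(A2)}, for small $V=(u,\d u)$ the system \eqref{eq} can be written as a first order symmetric hyperbolic system for $V$. The classical local theory \cite{Ka,Ma} provides a smooth solution $u$ that vanishes for $t\le T_0$. It has compact support in $x$ on bounded time intervals, and it can be continued as long as $V$ stays small and $\d V$ stays bounded.

Write $u_I=Z^Iu$, $\psi_I=ru_I$ and $e_k=e_k(u)$. Let $P$ be the operator \eqref{P} with $h=A(u,\d u)$. The function
$$
{\cal M}(T)=\sup_{t\le T,\ x\ne0}\left(e_{N-9}+\rho^{1+2\ga}|Lh_\om|\right)
$$
is continuous and vanishes for $T\le T_0$. We will find $m_0\in(0,1)$ and $K_0$ such that
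\begin{equation}\label{boot}
{\cal M}(T)\le m_0\quad\Longrightarrow\quad{\cal M}(T)\le K_0\phi .
\end{equation}
From now on constants depend only on $A,B,n,\ga,N$. They do not depend on $T$, $T_0$ or the support of $f$. In Claims \ref{cl:top}--\ref{cl:LL} we assume that ${\cal M}(T)\le m_0$ with $m_0$ small, and we work in $t\le T$.

\paragraph{The commuted system}
We suppress the indices of vector components. By {\bf(A1)} and Taylor's formula, $A-A_1$ is a sum of terms $c(V)\,V\,\d u$, and $B-B_2$ is a sum of terms $c(V)\,V\,\d u\,\d u$, with smooth functions $c$. By {\bf(N)} and polarization, the quadratic part of \eqref{eq} is a sum of {\it null forms} of components of $u$. These are expressions
$$
Q(v,v')=c^{\al\be}\d_\al v\,\d_\be v'\qquad\mbox{or}\qquad Q(v,v')=c^{\nu\al\be}\d_\nu v\,\d_\al\d_\be v'
$$
with constant coefficients such that $c^{\al\be}\oh_\al\oh_\be=0$, respectively $c^{\nu\al\be}\oh_\nu\oh_\al\oh_\be=0$, for all $\om$. The null forms of each type form a rotation invariant vector space. Therefore $ZQ(v,v')-Q(Zv,v')-Q(v,Zv')$ is again a null form of $v,v'$. Furthermore,
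\begin{equation}\label{split}
\d_\al v=\oh_\al\d_tv+\db_\al v,\qquad
\d_\al\d_\be v=\oh_\al\oh_\be\d_t^2v+\oh_\al\db_\be\d_tv+\db_\al\d_\be v .
\end{equation}
When \eqref{split} is inserted into a null form, the term without $\db$ cancels. Since $Z$ commutes with $\Box$, it follows that
\begin{equation}\label{comm}
\Box u_I=Z^If+\sum_{|J|+|J'|\le|I|+1}c(\om)\,\d u_J\,\db u_{J'}+{\cal C}_I .
\end{equation}
Here and below, $c(\om)$ denotes polynomials in $\om$ that may differ from term to term. The remainder ${\cal C}_I$ is a sum of products
\begin{equation}\label{cubic}
c(V)\,\d u_{J_1}\d u_{J_2}\,z_3\cdots z_l,\qquad l\ge3,\quad z_i\in\{u_{J_i},\d u_{J_i}\},\quad\sum_i|J_i|\le|I|+1 .
\end{equation}
The terms in which all vector fields fall on the second derivative in \eqref{eq} add up to $h^{\al\be}\d_\al\d_\be u_I$. Hence $Pu_I$ has a representation of the form \eqref{comm} in which every index has length at most $|I|$.

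For $|I|\le N$, in each product all indices except a longest one have length at most $\lfloor(N+1)/2\rfloor\le N-9$. The corresponding factors are controlled by ${\cal M}(T)$. From \eqref{e} we obtain
\begin{align}
|Pu_I|&\le C\rho^{-2-\ga}(\phi+m_0e_N),&&|I|\le N,\label{PuI}\\
|\Box u_I|&\le C\rho^{-2-\ga}(\phi+e_{|I|+1}),&&|I|\le N-1.\label{BoxuI}
\end{align}
By \eqref{radial}, $\Lb L\psi_I=r^{-1}\Delta_\om u_I+r\Box u_I$. Since $|\Omega v|\le r|\db v|$, it follows that
\begin{equation}\label{LLb}
|\Lb L\psi_I|\le C\rho^{-1-\ga}(\phi+e_{|I|+1}),\qquad|I|\le N-1 .
\end{equation}

\begin{cclaim}\label{cl:top}
The matrices $h$ satisfy \eqref{H} with $\eta=C{\cal M}(T)$, and $[e_N]_T\le C\phi$.
\end{cclaim}

\begin{subproof}
We have $|h|+|\d h|\le C(|\d u|+|\d^2u|)$ and $|\db h|\le C|\db V|$. By {\bf(N)} and \eqref{split},
\begin{equation}\label{hom}
h_\om=\oh_\al\oh_\be A_1^{\al\be}(\db u)+\sum c(\om)\,c(V)\,V\,\d u .
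\end{equation}
Hence $|h_\om|+|\d_th_\om|\le C\rho^{-1-\ga}e_1$. The bound for $Lh_\om$ is part of the definition of ${\cal M}$. Each $u_I$ is smooth and has compact support in $t\le T$, so it is outgoing. Theorem~\ref{lin1} and \eqref{PuI} give $[e_N]_T\le C(\phi+m_0[e_N]_T)$, and we absorb the last term.
\end{subproof}

The next three claims turn this averaged bound into pointwise bounds. For $r\le2$, Sobolev's inequality on $[t-1,t]\times\{r\le3\}$ already gives $e_{N-3}\le C\phi$. So we work in $r\ge1$.

Let $\theta_J$ stand for any linear combination of $u_J$ and $\Omega_{ij}u_J$ with coefficients polynomial in $\om$. Then
\begin{equation}\label{frame}
r\db_iu_J=\om_iL\psi_J+\theta_J,\qquad r\d_\al u_J=\tfrac12\oh_\al(L\psi_J+\Lb\psi_J)+r\db_\al u_J .
\end{equation}
Put $\ell_k=\sum_{|I|\le k}|L\psi_I|$.

\begin{cclaim}\label{cl:out}
We have $|u_I|\le C\phi r^{-\ga}$ for $|I|\le N-3$, and $|\Lb\psi_I|\le C\phi$ for $|I|\le N-5$.
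\end{cclaim}

\begin{subproof}
We first show that, for $1\le\la\le\la'\le2\la$ and $\tau+\la'\le T$,
\begin{equation}\label{ray}
\int_\la^{\la'}\sup_{\om}\ell_{N-3}(\tau+r,r\om)\,dr\le C\phi\,\la^{1-\ga}.
\end{equation}
Let $|J|\le N-1$ and $\la\le r\le2\la$. Compare the value of $L\psi_J$ at $(t,r\om)$ with its mean over the incoming segment $(t-s,(r+s)\om)$, $0\le s\le\la$. Using $|L\psi_J|\le\rho^{-\ga}e_N$ and \eqref{LLb}, we get
$$
|L\psi_J(t,r\om)|\le\int_0^\la\left(\la^{-1}|L\psi_J|+|\Lb L\psi_J|\right)ds
\le C\la^{-1-\ga}\int_0^\la(\phi+e_N)\,ds,
$$
with the integrands evaluated on that segment. The rotations commute with $L$ and with $r$, and $H^2(\Sp)\subset L^\infty(\Sp)$. The left hand side of \eqref{ray} is therefore at most
$$
C\la^{-1-\ga}\int_\la^{\la'}\!\!\int_0^\la\bigl\|(\phi+e_N)(\tau+r-s,(r+s)\,\cdot\,)\bigr\|_{L^2(\Sp)}\,ds\,dr .
$$
The map $(r,s)\mapsto(\tau+r-s,r+s)$ has Jacobian $2$. Its image has radii in $[\la,3\la]$ and lies in a time interval of length $2\la$ that ends no later than $T$. By the Cauchy--Schwarz inequality and Claim~\ref{cl:top}, the double integral is at most $C\la^2\phi$. This proves \eqref{ray}.

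Integrate $L\psi_I$ along the outgoing ray from $r=1$, and sum \eqref{ray} over dyadic $\la$. This gives $|\psi_I|\le C\phi r^{1-\ga}$ for $|I|\le N-3$, which is the first assertion. Since $\d$ and $\Omega$ belong to $Z$, it implies
\begin{equation}\label{rough}
|\theta_I|+|\d u_I|\le C\phi r^{-\ga},\qquad|L\psi_I|+|\Lb\psi_I|\le C\phi r^{1-\ga},\qquad|I|\le N-4 .
\end{equation}
By \eqref{frame} and \eqref{rough},
\begin{equation}\label{ek}
e_k\le C\Bigl(\phi+r^\ga\ell_k+\sum_{|I|\le k}|\Lb\psi_I|\Bigr),\qquad k\le N-4 .
\end{equation}
For $|I|\le N-5$, the bounds \eqref{LLb}, \eqref{rough} and \eqref{ek} give
$$
|L\Lb\psi_I|\le C\left(\phi r^{-2\ga}+r^{-1}\ell_{N-4}\right).
$$
By $2\ga>1$ and \eqref{ray}, the integral of the right hand side along an outgoing ray is at most $C\phi$. This proves the second assertion.
\end{subproof}

\begin{cclaim}\label{cl:in}
We have $e_{N-9}\le C\phi$.
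\end{cclaim}

\begin{subproof}
By \eqref{ek} and Claim~\ref{cl:out}, it suffices to show that $\ell_{N-9}\le C\phi r^{-\ga}$. Inserting \eqref{frame} into \eqref{comm} gives
\begin{equation}\label{transport}
\Lb L\psi_I=r^{-1}\sum c(\om)\,\Lb\psi_J\,L\psi_{J'}+S_I,
\end{equation}
where
\begin{equation}\label{SI}
\begin{split}
S_I={}&r^{-1}\Delta_\om u_I+rZ^If+r{\cal C}_I\\
&+r^{-1}\sum c(\om)L\psi_J\,L\psi_{J'}+r^{-1}\sum\theta_J\,L\psi_{J'}+\sum\d u_J\,\theta_{J'},
\end{split}
\end{equation}
and $|J|+|J'|\le|I|+1$ in all sums. In the first term on the right hand side of \eqref{transport} we move $\Lb$ off $\psi_J$. Since $r^{-1}\psi_J=u_J$, this gives
\begin{equation}\label{normal}
\Lb\Bigl(L\psi_I-\sum c(\om)u_JL\psi_{J'}\Bigr)=S_I-\sum c(\om)\,u_J\left(r^{-1}L\psi_{J'}+\Lb L\psi_{J'}\right).
\end{equation}

We use \eqref{normal} to prove that, for $2\le k\le N-5$ and $-\ga<\mu\le\ga$,
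\begin{equation}\label{gain}
\ell_k\le C\phi r^{-\mu}\quad\Longrightarrow\quad\ell_{k-2}\le C'\phi r^{-\min\{\ga,\ga+\mu\}}.
\end{equation}
Assume the hypothesis of \eqref{gain}. By Claim~\ref{cl:out}, \eqref{frame}, \eqref{ek} and \eqref{LLb}, for $|J|\le k-1$ we have
$$
r|\d u_J|\le C\phi(1+r^{-\mu}),\qquad|\Lb L\psi_J|\le C\phi r^{-1-\mu}.
$$
Let $|I|\le k-2$. In the products \eqref{cubic} and $L\psi_JL\psi_{J'}$, estimate every factor except one with a longest index by means of ${\cal M}(T)\le1$. Such factors satisfy $|\d u_J|\le r^{-1}$ and $|u_J|,|L\psi_J|\le r^{-\ga}$. For all remaining factors in \eqref{SI} and \eqref{normal} use the bounds just displayed, the hypothesis of \eqref{gain}, Claim~\ref{cl:out} and \eqref{rough}. Term by term, the right hand side of \eqref{normal} is then at most
$$
C\phi\,r^{-1-\ga}(1+r^{-\mu}).
$$
Integrate \eqref{normal} along the incoming ray $(t-s,(r+s)\om)$, $s\ge0$, on which $u$ vanishes for large $s$. The integral converges because $\ga+\mu>0$. Since also $|u_JL\psi_{J'}|\le C\phi r^{-\ga-\mu}$, we obtain \eqref{gain}.

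By \eqref{rough}, the hypothesis of \eqref{gain} holds for $(k,\mu)=(N-5,\ga-1)$. One application gives it for $(N-7,2\ga-1)$, and a second one for $(N-9,\ga)$.
\end{subproof}

\begin{cclaim}\label{cl:LL}
We have $|Lh_\om|\le C\phi\rho^{-1-2\ga}$.
\end{cclaim}

\begin{subproof}
For $r\le1$ this follows from Claim~\ref{cl:in}. For $r\ge1$ let $O(r^{-s})$ denote a quantity bounded by $C\phi r^{-s}$. By Claim~\ref{cl:in} and \eqref{LLb}, for $|J|\le1$ we have the following sizes:
$$
\begin{array}{c|cccc}
z&\Lb\psi_J&L\psi_J&\d u_J&u_J,\ \theta_J\\ \hline
\mbox{size of }z&O(1)&O(r^{-\ga})&O(r^{-1})&O(r^{-\ga})\\
\mbox{size of }Lz&O(r^{-1-\ga})&O(r^{-\ga})&O(r^{-1-\ga})&O(r^{-1-\ga})
\end{array}
$$
For $LL\psi_J$ we used $LL=2L\d_t-L\Lb$. Moreover, \eqref{BoxuI} applied to $u_J$ and to $\d u_J$ gives
$$
\Lb LL\psi_J=L\left(r^{-1}\Delta_\om u_J+r\Box u_J\right)=O(r^{-1-\ga}).
$$

Apply $L$ to \eqref{transport} with $|I|=0$, and write $\psi=ru$. We have $L(r^{-1}\Delta_\om u)=O(r^{-2-\ga})$ and $L(rf)=O(r^{-1-2\ga})$. By the table, all the other resulting terms are $O(r^{-1-2\ga})$, except for $r^{-1}c(\om)\Lb\psi_J\,LL\psi_{J'}$. Treating these as in \eqref{normal}, we get
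\begin{align*}
\Lb\Bigl(LL\psi-\sum c(\om)u_JLL\psi_{J'}\Bigr)
&=O(r^{-1-2\ga})-\sum c(\om)u_J\left(r^{-1}LL\psi_{J'}+\Lb LL\psi_{J'}\right)\\
&=O(r^{-1-2\ga}).
\end{align*}
Integration along the incoming ray gives $LL\psi=O(r^{-2\ga})$. As $LL\psi=rLLu+2Lu$, it follows that $LLu=O(r^{-1-2\ga})$. Also $L(r^{-1}\Omega u)=O(r^{-2-\ga})$. Hence $L\db u=O(r^{-1-2\ga})$, which takes care of the first term in \eqref{hom}. The $L$-derivative of the second term is at most $C|V||LV|=O(r^{-1-2\ga})$.
\end{subproof}

Claims \ref{cl:in} and \ref{cl:LL} prove \eqref{boot}. If $K_0\phi\le m_0/2$, then by continuity ${\cal M}(T)\le K_0\phi$ as long as the solution exists. The solution is therefore global.

\begin{cclaim}\label{cl:exist}
For every smooth $f$ with $\|f\|_{\YY^N}$ small enough, the system \eqref{eq} has a solution $u^*$ satisfying \eqref{apriori}. Moreover, $h=A(u^*,\d u^*)$ satisfies \eqref{H} on $\R^4$ with $\eta=C\|f\|_{\YY^N}$.
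\end{cclaim}

\begin{subproof}
Let $\chi\in C^\infty(\R)$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The forces $f_j=\chi(t+j)\chi(2-r/j)f$ satisfy $\|f_j\|_{\YY^N}\le C\|f\|_{\YY^N}$, and the above applies to them. By Claim~\ref{cl:top}, the corresponding global solutions are bounded in $H^{N+1}_{\rm loc}(\R^4)$. A subsequence thus converges in $C^{N-8}_{\rm loc}$ to a solution $u^*$ of \eqref{eq}. The pointwise bounds for $e_{N-9}$ and $h$ pass to the limit.
\end{subproof}

\begin{cclaim}\label{cl:diff}
If $\de$ and $\eps\le\de/K$ are small enough, the following holds. Let $\tilde u$ solve \eqref{eq} with a force $\tilde f$, and let $\|\tilde u\|_{\XX^1}\le\de$. Then for all $T$
\begin{equation}\label{lip}
[e(u^*-\tilde u)]_T\le C\sup_{t\le T,\ x}\rho^{2+\ga}|f-\tilde f| .
\end{equation}
\end{cclaim}

\begin{subproof}
Let $v=u^*-\tilde u$, $V^*=(u^*,\d u^*)$ and $\tilde V=(\tilde u,\d\tilde u)$. With $h=A(V^*)$ in \eqref{P},
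$$
Pv=\bigl(A^{\al\be}(V^*)-A^{\al\be}(\tilde V)\bigr)\d_\al\d_\be\tilde u+B(V^*)-B(\tilde V)+f-\tilde f .
$$
The quadratic terms on the right are null forms in which $v$ is differentiated once. By \eqref{split}, they are bounded by $C\de(\rho^{-1}|\db v|+\rho^{-1-\ga}|\d v|)$. By the form of $A-A_1$ and $B-B_2$, the higher order terms are bounded by $C\de^2(\rho^{-2}|v|+\rho^{-1-\ga}|\d v|)$. Thus
\begin{equation}\label{Pv}
|Pv|\le C\de\rho^{-2-\ga}e(v)+|f-\tilde f| .
\end{equation}
Apply Theorem~\ref{lin1} and absorb the term $C\de[e(v)]_T$.
\end{subproof}

Taking $\tilde f=f$ in \eqref{lip} gives uniqueness. Taking $\tilde u=0$ and $\tilde f=0$ shows that $u^*$ vanishes for $t\le T$ if $f$ does. Part 1 is proved.

\subsection{Proof of Part 2 of Theorem \ref{main}: Almost periodic and periodic solutions}

The shifted function $\tilde u=u^*(\cdot+\tau,\cdot)$ solves \eqref{eq} with the force $\tilde f=f(\cdot+\tau,\cdot)$, and it has the same norm as $u^*$. If $\tau$ is a period of $f$, then $\tilde u=u^*$ by uniqueness.

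Now let $\tau_j$ be $\mu_j$-almost periods of $f$, where $\mu_j\to0$, and put $v_j=u^*(\cdot+\tau_j,\cdot)-u^*$. We have to show that $v_j$, $\d v_j$ and $\d^2v_j$ tend to zero uniformly on $\R^4$. By \eqref{lip},
$$
\sup_T\,[e(v_j)]_T\le C\sup_{\rho\ge1}\rho^{2+\ga}\min\{\mu_j,\,2\eps\rho^{-2-2\ga}\}\le C\mu_j^{\ga/(2+2\ga)}.
$$
For each $r_0$, therefore, $v_j\to0$ in $L^2([s-1,s]\times\{r\le r_0\})$, uniformly in $s$. The $v_j$ are bounded in $C^3(\R^4)$, so by interpolation they tend to zero in $C^2(\R\times\{r\le r_0\})$. For $r\ge r_0$, the bound \eqref{apriori} gives $|v_j|+|\d v_j|+|\d^2v_j|\le Cr_0^{-\ga}$. Since $r_0$ is arbitrary, Part 2 follows.

\subsection{Proof of Part 3 of Theorem \ref{main}: Attraction}

The estimate \eqref{Pv} is pointwise, so it holds for $v=u^*-u$ in $t\ge0$, with $\tilde f=f$. For small $\de$, Theorem~\ref{lin2} gives \eqref{rate}. The functions $v$ and $\d v$ are uniformly Lipschitz, so \eqref{rate} implies that they tend to zero uniformly on bounded sets in $x$. They are also bounded by $C\rho^{-\ga}$. Hence the convergence is uniform on $\R^3$.

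\subsection{Proof of Theorem \ref{nec}: Necessity of the null condition}\label{sec:nec}

\paragraph{Choice of the force}
For $\om\in\Sp$ and $y,z\in\R^n$ put
$$
\Phi_\om(y,z)=F_\om(y)+F_\om(z)+G_\om(y)z-G_\om(z)y .
$$

{\it Case 1: $\Phi\not\equiv0$.} Fix $\om,y,z$ with $\Phi_\om(y,z)\ne0$.

{\it Case 2: $\Phi\equiv0$.} Taking $z=0$ shows that $F\equiv0$, and then $G_\om(y)z=G_\om(z)y$ for all $\om,y,z$. Since {\bf(N)} fails, we can fix $\om$ with $G_\om\not\equiv0$. By {\bf(A2)}, the nonzero trilinear form $\langle G_\om(y)z,z'\rangle$ is fully symmetric. A maximum point $y$ of $\langle G_\om(y)y,y\rangle$ on the unit sphere therefore satisfies $G_\om(y)y=\la y$ with $\la>0$. We rescale $y$ so that $G_\om(y)y=y$, and we put $z=0$.

In both cases let $\chi$ be smooth, with $\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$, and set
$$
v_0=\chi(r)\,\frac{y\sin(t-r)-z\cos(t-r)}r,\qquad f_0=\Box v_0 .
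$$
Then $v_0$ is outgoing, and $f_0$ is $2\pi$-periodic and supported in $1\le r\le2$.

Suppose that the theorem fails for this $f_0$. Then there are $K>0$, $\eps_j\downarrow0$ and solutions $u_j=\eps_jv_j$ with forces $\eps_jf_0$ and $\|v_j\|_{\XX^2}\le K$. The sequence $v_j$ is precompact in $C^2_{\rm loc}$. Each of its limit points is outgoing and solves $\Box v=f_0$. By Theorem~\ref{lin1} with $h=0$, we conclude that $v_j\to v_0$ in $C^2_{\rm loc}$.

\paragraph{The far field}
In the fixed direction $\om$ define, for $r\ge2$,
$$
W_j(\tau,s)=\tfrac12\,\Lb(rv_j)(\tau+r,r\om),\qquad s=\tfrac12\eps_j\log r .
$$
The functions $W_j$, $\d_\tau W_j$ and $\d_\tau^2W_j$ are bounded uniformly in $j$. By \eqref{split},
$$
r\d_\al v_j=\oh_\al W_j+O(r^{-\ga}),\qquad r\d_\al\d_\be v_j=\oh_\al\oh_\be\d_\tau W_j+O(r^{-\ga}),
$$
where $O(\cdot)$ is now uniform in $j$ and $\tau$. Put ${\cal N}(W)=G_\om(W)\d_\tau W+F_\om(W)$. Then \eqref{eq} and \eqref{radial} give
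$$
L\Lb(rv_j)=\eps_jr^{-1}{\cal N}(W_j)+O(r^{-1-\ga}),\qquad r\ge2 .
$$
If $s'\le s$ and $s'$ corresponds to the radius $r'\ge2$, integration along the outgoing ray yields
\begin{equation}\label{Wj}
W_j(\tau,s)-W_j(\tau,s')=\int_{s'}^s{\cal N}(W_j)(\tau,s'')\,ds''+O\left((r')^{-\ga}\right).
\end{equation}
For fixed $s'>0$ we have $r'=e^{2s'/\eps_j}\to\infty$. By \eqref{Wj} and the Arzel\`a--Ascoli theorem, a subsequence of $W_j$ converges locally uniformly in $s>0$ to a bounded Lipschitz function $W$. Since $\d_\tau^2W_j$ is bounded, $\d_\tau W_j$ converges as well, and $\d_\tau W$ is uniformly continuous.

Now keep $r'$ fixed in \eqref{Wj}, so that $s'\to0$, and use $v_j\to v_0$. Letting first $j\to\infty$ and then $r'\to\infty$, we see that $W$ is a $C^1$-solution, bounded together with its first derivatives, to
\begin{equation}\label{asym}
\d_sW=G_\om(W)\d_\tau W+F_\om(W),\quad s\ge0,\qquad W(\tau,0)=y\cos\tau+z\sin\tau .
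\end{equation}
The matrix $G_\om(W)$ is symmetric, so such a solution is unique by the local energy inequality. In particular, $W$ is $2\pi$-periodic in $\tau$. The whole argument applies equally to the shifted solutions $u_j(t+2\pi k_j,x)$ with arbitrary integers $k_j$, and it gives the same limit $W$. Consequently, for each $s>0$ the convergence $W_j(\cdot,s)\to W(\cdot,s)$ is uniform on $\R$.

\paragraph{Contradiction in Case 1}
We have $W_j=\d_t(rv_j)-\frac12L(rv_j)$. For fixed $r$, the function $rv_j$ is bounded in $t$, and $L(rv_j)=O(r^{-\ga})$. So the mean value of $W_j(\cdot,s)$ over $[0,\Lambda]$ is $O(r^{-\ga})+o(1)$ as $\Lambda\to\infty$. For fixed $s>0$ we have $r\to\infty$ as $j\to\infty$. By uniform convergence,
$$
\int_0^{2\pi}W(\tau,s)\,d\tau=0\qquad\mbox{for all }s\ge0 .
$$
But by \eqref{asym}, the derivative of this integral at $s=0$ equals $\pi\,\Phi_\om(y,z)\ne0$.

\paragraph{Contradiction in Case 2}
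Let $\varphi$ solve the Burgers equation $\d_s\varphi=\varphi\,\d_\tau\varphi$ with $\varphi(\tau,0)=\cos\tau$. It is smooth for $0\le s<1$. Since $G_\om(y)y=y$ and $F_\om=0$, uniqueness for \eqref{asym} gives $W=\varphi y$ for these $s$. On the line $\tau=-\pi/2$ we have $\varphi=0$ and $\d_\tau\varphi=1/(1-s)$. This contradicts the boundedness of $\d_\tau W$, and Theorem~\ref{nec} is proved.

\end{document}
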